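# The universal boundary of elastica catastrophe machines and the inverse design of their loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** The catastrophe locus of an elastica catastrophe machine has so far been obtained numerically, one mechanism at a time. Here the loci that such machines can produce are investigated analytically. Every locus, whatever the mechanism, is proved to be enclosed by one explicit universal curve, and this bound is attained. The inverse problem is then solved for machines that keep the clamps parallel on the axis of the fixed clamp, a class containing the mirror-symmetric ones. A necessary and sufficient condition is given for an open set to be a bistable region, together with a formula for the machine. Every convex curve whose diameter is at most half the rod length is an exact catastrophe locus, and exactly convex loci exist with any number of subcritical bifurcation points. Finally, effectiveness criteria are derived for the two known families of machines, and their exclusion principle is proved.

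*Keywords:* elastica, snap-through, catastrophe locus, inverse design.

## 1 Introduction

In Zeeman's catastrophe machine [1, 2], a hand pulls a system of rubber bands, which jumps when the hand leaves a region with four cusps. The boundary of this region is the catastrophe locus.

Cazzolli, Misseroni and Dal Corso [3] replaced the rubber bands with an elastica having one fixed and one moving clamp. They obtained the locus by intersecting the motion of the clamp with the universal snap surface, which had been computed numerically in [4]. For two families of machines, ECM-I and ECM-II, their parametric study found loci with one to five bifurcation points and with convexity measure close to 1. It also suggested that the two subtypes of ECM-II are never both effective. It did not establish which loci are possible, or whether a locus can be exactly convex.

The stability of clamped elasticae was analysed by Sachkov [5, 6], whose bounds on conjugate points are used below. Their global minimality is studied in [7, 8], and the role of symmetry in snapping in [9]. Inverse design has addressed the equilibrium shape of a strip [10], and snapping thresholds have been tuned by modifying the strip itself [11, 12]. In the present article the rod is uniform and only the motion of its end is designed. Three results are proved.

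- **Confinement** (Theorem 1). The bistable region of every machine lies in one region $\mathcal D$, and one machine fills it.
- **Inverse design** (Theorem 2). For machines that keep the clamps parallel on the axis, an open set is a bistable region if and only if it contains the segment of the axis available to the machine and lies in $\mathcal D$. Exactly convex loci of prescribed shape, or with a prescribed number of bifurcation points, follow.
- **Effectiveness** (Theorem 3). A machine of type ECM-I or ECM-II is effective exactly when a certain ray or line meets $\mathcal D$, with a sign condition selecting the subtype of ECM-II.

As in [3], only snapping of type 1 is considered, and self-contact and inertia are disregarded. No experiment or simulation is reported.

## 2 Inverted configurations of the elastica and the snap surface

The rod is inextensible, with unit length and unit bending stiffness. Plane vectors are written as complex numbers, with $u\cdot v=\operatorname{Re}(\bar uv)$ and $u\times v=\operatorname{Im}(\bar uv)$. The end $s=0$ is clamped at the origin $O$ along the $X$-axis. The end $s=1$ is placed at $Z=X+iY=de^{i\omega}$, with $0<d<1$ and $|\omega|\le\pi$, and is rotated by $\Theta$. The primary kinematical quantities are $d$ and
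$$\theta_S=\Theta/2,\qquad \theta_A=\theta_S-\omega \pmod{2\pi},\qquad |\theta_A|\le\pi. \tag{1}$$
A change of sign of $\theta_A$ or $\theta_S$ corresponds to a reflection of the equilibria.

The rotation $\theta(s)$, measured from the chord, has end values $\theta_A\mp\theta_S$. With $t=e^{i\theta}$, $\kappa=\theta'$ and a constant force $F=F_1+iF_2$, equilibrium reads
$$\kappa'=-F\times t,\qquad H=\tfrac12\kappa^2-F\cdot t=\text{const}. \tag{2}$$
An equilibrium is called *stable* if the second variation is positive definite, and *degenerate* if it has a kernel. The inflectional equilibria are
$$|F|=4p^2,\qquad \sin\frac{\theta-\arg F}{2}=k\operatorname{sn}\big(\tau+p(2s-1)\big),\qquad 0<k<1 .$$
Let $K$ and $E$ be the complete elliptic integrals of modulus $k$, and let $\varphi=\theta_A-\arg F$. The addition theorems give
$$\tan\frac{\theta_S}{2}=\frac{k\operatorname{sn}p\operatorname{cn}\tau}{\operatorname{dn}p},\qquad \tan\frac\varphi2=\frac{k\operatorname{cn}p\operatorname{sn}\tau}{\operatorname{dn}\tau}. \tag{3}$$

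A stable equilibrium containing a full period of its curvature, $p\ge2K$, is called *inverted*. The **bistable set** $\mathcal B$ consists of the triads $\{d,\theta_A,\theta_S\}$ that admit an inverted configuration. Its boundary in $0<d<1$ is the **snap surface** $\mathcal S$.

This expresses the type 1 bistability of [3]. If two stable configurations with two inflection points have opposite end curvatures, they have opposite signs of $\operatorname{cn}\tau$, so by eqn (3) one of them is inverted. Conversely, an inverted configuration is never the only local minimizer. For $p=2K$ it has a reflected twin. For $p>2K$, reflecting one period gives a non-smooth competitor of equal energy, so the global minimizer is another configuration [5].

With $\mathcal E$ Jacobi's epsilon function, set
$$h=\frac{\operatorname{sn}p\operatorname{dn}p}{\operatorname{cn}p},\qquad f=h-2\mathcal E(p)+p .$$
Let $p_*(k)$ be the first positive root of $f$, and $k_0\approx0.909$ the root of $2E=K$. The following facts are taken from [6].

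- **(S1)** One has $2K<p_*<3K$ for $k<k_0$, and $p_*\le2K$ for $k\ge k_0$. No equilibrium with $p\ge\max\{2K,p_*\}$ is stable.
- **(S2)** An equilibrium is degenerate exactly when the map $(k,p,\tau)\mapsto(d,\theta_A,\theta_S)$ is singular. This does not happen if $\operatorname{sn}\tau=0$ and $p<p_*$. These symmetric arcs are therefore stable, by continuation from short ones.

Inverted configurations are thus found among the *long* equilibria, defined by $k<k_0$ and $2K\le p\le p_*$.

### 2.1 Reduced description of the long equilibria

Introduce
$$a=\frac hp,\qquad b=-\frac fp,\qquad q=h^2,\qquad k=\cos\frac\gamma2,\qquad e^{i\gamma}-q=je^{i\sigma},$$
with $j>0$ and $0<\gamma\le\sigma<\pi$. Then $\partial_pf=q$ and $\partial_ph=1-2k^2\operatorname{sn}^2p+q=j$. The addition theorems also give
$$\int_0^1e^{i(\theta-\arg F)}\,\mathrm ds=\frac1p\left[2\mathcal E(p)-p+\frac{2k\operatorname{sn}p\operatorname{dn}p\operatorname{sn}\tau\,(i\operatorname{dn}\tau-k\operatorname{cn}p\operatorname{sn}\tau)}{1-k^2\operatorname{sn}^2p\operatorname{sn}^2\tau}\right]=b+ae^{i\varphi},$$
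and $\sin^2(\theta_S/2)=k^2\operatorname{sn}^2p-q\sin^2(\varphi/2)$. Hence the boundary conditions take the form
$$z:=de^{i\theta_A}=a+be^{i\varphi},\qquad \cos\theta_S=w:=j-q\cos\varphi . \tag{4}$$
For $a>0$, as $\tau$ covers a period, the pair $(\varphi,\theta_S)$ runs once around the closed curve in $(-\pi,\pi)^2$ defined by the second equation.

For $p=2K$ one has $a=0$, $\theta_S=0$, $d=D(\psi)$ and $|\theta_A|\le\psi$, where
$$D(\psi)=\frac{2E(k)}{K(k)}-1,\qquad k=\sin\frac\psi2,\qquad 0<\psi<\pi. \tag{5}$$
Since $D$ is the mean of $1-2k^2\operatorname{sn}^2$, it exceeds $\cos\psi$. Legendre's formulas for the derivatives of $K$ and $E$ yield
$$\frac{\mathrm dD}{\mathrm d\psi}=-\frac{R(D,\psi)}{2\sin\psi},\qquad R(d,\psi):=1+d^2-2d\cos\psi . \tag{6}$$
The inverse function $\psi(d)$ decreases from $2\arcsin k_0\approx131^\circ$ at $d=0$ to zero at $d=1$.

**Lemma 1.** *Let $G=e^{i\gamma}+b-ae^{i\sigma}=(j-a)e^{i\sigma}+q+b$. Every variation within the long equilibria satisfies*
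$$G\left(\frac{\delta p}{p}+\frac i2\,\delta\gamma\right)=e^{i\sigma}\delta a-\delta b . \tag{7}$$
*Moreover, $j\ge2.5\,a$ and $0<\arg G<\min\{\sigma,\pi/2\}$. The map $(k,p)\mapsto(a,b)$ is a diffeomorphism onto the triangle $\{a,b\ge0,\ 0<a+b<1\}$.*

*Proof.* Take $(h,\gamma)$ as variables, so that
$$p=2K+\int_0^h\frac{\mathrm dh}{j},\qquad f=-2(2E-K)+\int_0^h\frac{h^2\,\mathrm dh}{j}.$$
Eqn (7) is equivalent to $e^{i\sigma}\delta h+\delta f-e^{i\gamma}\delta p=\frac i2pG\,\delta\gamma$. For $\delta\gamma=0$ this is the definition of $j$ and $\sigma$. For $\delta h=0$ it reads
$$\partial_\gamma f-e^{i\gamma}\partial_\gamma p=\tfrac i2\big(pe^{i\gamma}-f-he^{i\sigma}\big).$$
The two sides agree at $h=0$ by Legendre's formulas, and both have $h$-derivative $qe^{i\sigma}\sin\gamma/j^2$. This proves eqn (7).

The imaginary part of the last identity is $p\operatorname{Re}G=-2\sin\gamma\,\partial_\gamma p$. It is positive, because $K$ and $1/j$ decrease with $\gamma$. Also $j^2=(1-q)^2+4(1-k^2)p^2a^2$, with $k<0.91$ and $p>\pi$, so $j\ge2.5\,a$. The second expression of $G$ then gives $0<\arg G<\sigma$.

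By eqn (7) the map $(k,p)\mapsto(a,b)$ is a local diffeomorphism. It sends $p=2K$ to $a=0$, and $p=p_*$ to $b=0$. The sum $a+b$ is the mean of $1-2k^2\operatorname{sn}^2$ over $[0,p]$. It tends to 1 as $k\to0$. It tends to 0 as $k\to k_0$, where $p_*-2K\to0$. The map is therefore proper, hence a covering of the simply connected triangle. ∎

For $a>0$, set $\eta=\delta h/h+\frac i2\delta\gamma$, $c=\cos\varphi$ and $N=e^{i\sigma}+c$. Differentiating $e^{i\gamma}-q=je^{i\sigma}$ gives
$$\delta\sigma=\delta\gamma+\frac{2q}{j}\operatorname{Im}(e^{i\sigma}\eta),\qquad \delta w=-2q\operatorname{Re}(N\eta)+q\sin\varphi\,\delta\varphi . \tag{8}$$

### 2.2 The snap surface as a graph

Fix $z$ with $0<\theta_A<\pi$. Then $b=|z-a|$ and $\varphi=\arg(z-a)\in(0,\pi)$, so $w$ becomes a function of $a$ alone, on the interval where $a+|z-a|<1$. The long equilibria correspond to the roots of $w(a)=\cos\theta_S$. This is a nonlinear counterpart of the secular equation for a quadratic function on a sphere [13].

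A dot denotes the derivative in $a$ at fixed $z$, so that $\dot b=-c$ and $b\dot\varphi=\sin\varphi$. Eqns (7) and (8) give
$$\xi=\ell+i\varepsilon:=\frac{\dot p}p+\frac i2\dot\gamma=\frac NG,\qquad \eta=m+i\varepsilon=\xi+\frac1a,$$
$$\dot w=-2qJ,\qquad J=\operatorname{Re}(N\eta)-P,\qquad P=\frac{\sin^2\varphi}{2b}.$$

**Lemma 2.** *Let $a>0$ and $w\le1$. If $w=1$, then $\dot w>0$. If $\dot w=0$, then $\ddot w>0$, $\ell>0$ and $m+c/b>0$.*

*Proof.* It is first shown that $\operatorname{Re}N\le0$ implies $J<0$. With $\chi=\sigma-\gamma$, one has $\cos\chi=j+q\cos\sigma$ and $\sin\chi=q\sin\sigma$. Hence $q\operatorname{Re}N=\cos\chi-w$. If $\operatorname{Re}N\le0$, the bounds $w\le1$ and $\chi<\pi-\gamma$ give
$$|\operatorname{Re}N|\le\sin\sigma\tan\frac\chi2<\frac{k\sin\sigma}{\sqrt{1-k^2}}<2.3\sin\sigma .$$
Since $j\ge2.5a$, it follows that
$$a|G|^2m=(\operatorname{Re}G)^2+a\operatorname{Re}N\operatorname{Re}G+j(j-a)\sin^2\sigma\ \ge\ j(j-a)\sin^2\sigma-\tfrac14a^2(\operatorname{Re}N)^2>0 .$$
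Also $\varepsilon>0$, because $\arg N\ge\pi/2>\arg G$. Therefore $J=m\operatorname{Re}N-\varepsilon\sin\sigma-P<0$. This covers the case $w=1$, where $\operatorname{Re}N<0$.

Now let $J=0$, so that $\operatorname{Re}N>0$. Both $N$ and $G$ lie in the open first quadrant, whence $m>\ell>0$. Set $\nu=\arg\eta$ and $V=\operatorname{Im}(e^{i\sigma}\eta)$. From $\arg N>\sigma/2$ and $\arg G<\sigma$ follows $\nu>-\sigma/2$. From $\operatorname{Re}(N\eta)=P>0$ follows $\arg N+\nu<\pi/2$. Thus
$$0<\sigma+2\nu<\pi,\qquad V>0,\qquad \operatorname{Im}(e^{i\sigma}\eta^2)>0. \tag{9}$$
Two further identities are
$$\varepsilon|G|^2=\sin\sigma\,[q+b-c(j-a)],\qquad 2bP\,(m+c/b)=m|N|^2-2c\varepsilon\sin\sigma .$$
The first shows that $\varepsilon<0$ forces $c>0$. The second shows that $m+c/b>0$ when $c\le0$, and this inequality is obvious when $c>0$.

Differentiate $J=\operatorname{Re}(N^2/G+N/a)-P$, using
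$$\dot N=ie^{i\sigma}\dot\sigma-2P,\qquad \dot G=-N+2i\varepsilon e^{i\gamma}-iae^{i\sigma}\dot\sigma,\qquad \dot P=3cP/b .$$
At $J=0$ the result is
$$\dot J=-3P(m+c/b)-\varepsilon(V+c\varepsilon)+2\varepsilon\operatorname{Im}(\xi^2e^{i\gamma})-a\dot\sigma\operatorname{Im}(e^{i\sigma}\eta^2).$$
Substituting $\xi e^{i\gamma}=ae^{i\sigma}\eta+c-b\xi$ and $\dot\sigma=2\varepsilon+2qV/j$ leads to
$$-\dot J=Q+4b\ell\varepsilon^2+\frac{2aq}{j}V\operatorname{Im}(e^{i\sigma}\eta^2),$$
where
$$Q=3P(m+c/b)+3\varepsilon V-c\varepsilon^2=3m^2\operatorname{Re}N+(3\cos\sigma-c)\varepsilon^2+3cP/b .$$
It remains to prove $Q>0$.

- If $\varepsilon\ge0$, eqn (9) gives $V\ge\varepsilon$, and the first form of $Q$ is positive.
- If $\varepsilon<0$ and $\cos\sigma\ge0$, then $\operatorname{Re}N\ge c>0$ and $|\varepsilon|<m\tan(\sigma/2)\le m$. The second form is positive.
- If $\varepsilon<0$ and $\cos\sigma<0$, then $c>|\cos\sigma|$, so $2bP<\sin^2\sigma$. Also $P=m\operatorname{Re}N+|\varepsilon|\sin\sigma>|\varepsilon|\sin\sigma$. Together these give $P/b>2\varepsilon^2$, so $Q>(6-4)c\varepsilon^2>0$. ∎

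**Proposition.** *There is a continuous function $g$ on $\{0<d<1,\ 0\le\theta_A\le\psi(d)\}$, analytic in the interior, such that*
$$\mathcal B=\{|\theta_A|<\psi(d),\ \ |\theta_S|<g(d,|\theta_A|)\}.$$
*It decreases strictly in $\theta_A$, vanishes at $\theta_A=\psi(d)$, and tends uniformly to zero as $d\to0$ and as $d\to1$. No long equilibrium exists outside $\mathcal B\cup\mathcal S$, and those on $\mathcal S$ are degenerate, at a fold when $\theta_A\theta_S\neq0$.*

*Proof.* By symmetry, take $\theta_A,\theta_S\ge0$. For $\theta_A=\pi$ there is no long equilibrium, because $|\varphi|<\pi$.

Let $0<\theta_A<\pi$. As $a\to0$,
$$w=1-q\,[\cos\theta_A-\cos\psi(d)]+o(q).$$
At the other end of the interval $k\to0$, and $w$ tends to $1+q(1-c)>1$. By Lemma 2, $w$ crosses the level 1 only upwards. Hence $w>1$ for all $a>0$ if $\theta_A>\psi(d)$. The same holds for $\theta_A=\psi(d)$, since a crossing would persist under perturbation.

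If $\theta_A<\psi(d)$, the set $\{w<1\}$ is one interval starting at $a=0$. It contains a single critical point $a_*$, a non-degenerate minimum. Define $\cos g=w(a_*)$. Rotating $z$ at fixed $a$ gives $\delta b=a\sin\varphi$ and $b\,\delta\varphi=b+ac$. By eqns (7) and (8),
$$-\sin g\ \partial_{\theta_A}g=qa\sin\varphi\,(\ell+m+c/b)>0 .$$

For $\theta_A=0$, the long equilibria have either $\varphi=0$ and $a<d$, or $b=0$ and $a=d$. The former are stable by (S2), so $w=j-q$ decreases strictly in $a$. The latter have $p=p_*$ and $w\ge j-q$. Define $\cos g(d,0)=j-q$ at $(a,b)=(d,0)$.

In all cases $g$ is the largest $\theta_S$ among the long equilibria with the given $z$. These form a compact set when $d$ stays away from 0 and 1, because $1-2k^2\le d\le a+b$. So $g$ is upper semicontinuous. It is lower semicontinuous at $\theta_A=0$, since $w$ is continuous in $z$ for fixed $a<d$. Hence $g$ is continuous.

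As $d\to1$, one has $k\to0$ and thus $g\to0$. Next, $w\le1$ and $j\ge1-q\cos\gamma$ give $c\ge-\cos\gamma>-2/3$. Hence $a=O(d)$ by eqn (4), and $1-w\le2q=O(d^2)$, so $g\to0$ as $d\to0$.

For $a,b,\theta_S>0$, the pair $(a,z)$ is a local chart, and degeneracy means $\dot w=0$. The roots on the decreasing branch of $w$ form a connected non-degenerate family, which contains the symmetric arcs. They are therefore all stable. At $p=2K$, eqn (3) shows that the Jacobian in (S2) is a non-zero multiple of $\operatorname{cn}^2\tau$. These limiting equilibria are thus stable for $\theta_A<\psi(d)$ and degenerate for $\theta_A=\psi(d)$. On $\theta_S=g$ the only long equilibrium is a fold or a limit of folds. ∎

The parts of $\mathcal S$ with $\theta_S>0$ and $\theta_S<0$ are denoted by $\mathcal S^{(+)}$ and $\mathcal S^{(-)}$. Following [3], the *bifurcation points* are those with $\theta_S=0$ (supercritical, $\mathsf B_1$) and those with $\theta_A=0$ (subcritical, $\mathsf B_2$).

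## 3 A universal boundary for elastica catastrophe machines

A *machine* is a continuous map from a domain of control parameters to the data $(Z,\Theta)$. Its *bistable region* and its *catastrophe locus* consist of the controls mapped into $\mathcal B$ and into $\mathcal S$, and are represented in the physical plane by the corresponding positions $Z$. A machine is *effective* if the boundary of some connected component of its bistable region reaches both $\mathcal S^{(+)}$ and $\mathcal S^{(-)}$.

Two regions of the physical plane are independent of the machine:
$$\mathcal D=\{0<d<1,\ |\omega|<\psi(d)\},\qquad \mathcal D_2=\{0<d<1,\ |\omega|<g(d,0)\}.$$
Their boundaries $\Gamma$ and $\Gamma_2$ pass through $O$ and through the point $T=1$ reached by the straight rod. Explicitly,
$$\Gamma:\quad Z=\left(\frac{2E(k)}{K(k)}-1\right)e^{\pm2i\arcsin k},\qquad 0\le k\le k_0 .$$
By eqn (1), all points $\mathsf B_1$ of any machine lie on $\Gamma$, and all points $\mathsf B_2$ on $\Gamma_2$. The equilibria that trace $\Gamma$ are classical and have parallel clamps. The next result shows that no rotation of the moving clamp extends bistability beyond this curve.

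**Theorem 1 (confinement).** *On $\mathcal B\cup\mathcal S$,*
$$|\theta_A|+|\theta_S|\le\psi(d), \tag{10}$$
*with equality only at the points $\mathsf B_1$. Hence the bistable region of every machine lies in $\mathcal D$, and its catastrophe locus lies in $\mathcal D\cup\Gamma$ and touches $\Gamma$ exactly at its points $\mathsf B_1$. The machine $\Theta\equiv0$ has bistable region $\mathcal D$.*

The proof compares the larger end rotation at snapping, $S=\theta_A+g(d,\theta_A)$, with the solution of eqn (6).

**Lemma 3.** *Let $0\le\theta_A<\psi(d)$, $S<5\pi/6$ and $d>\cos S$. If $\theta_A=0$ or $\partial_{\theta_A}S=0$, then*
$$-\partial_dS<\frac{2\sin S}{R(d,S)} . \tag{11}$$

*Proof.* Write $R=R(d,S)$.

*Case $\theta_A=0$.* Here $a=d$, $b=\varphi=0$ and $w=j-q=\cos S$. Eqns (7) and (8), with $1+\cos\sigma=(1-w^2)/(2jq)$, give
$$\frac{\mathrm dw}{\mathrm dd}=-\frac{2q}{d}\operatorname{Re}\frac{(1+e^{i\sigma})e^{i\gamma}}{G}=\frac{(1-w^2)(j+q-1/d)}{j|G|^2}.$$
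Expanding $|G|^2=1+d^2-2d\cos\chi$ gives
$$2j|G|^2=(j+q-1/d)R+\frac{(1-d^2)(1-dw)}{d}.$$
The last term is positive, so $R\,\mathrm dw/\mathrm dd<2(1-w^2)$. This is eqn (11).

*Case $\theta_A>0$.* The equilibrium is a fold. Its derivative in $a$ is a critical mode $\zeta(s)$, with force increment $\hat F$, satisfying
$$\zeta''=-\hat F\times t-(F\cdot t)\zeta,\qquad \zeta(0)=\zeta(1)=0,\qquad \int_0^1t\,\zeta\,\mathrm ds=0 .$$
By eqn (4), $F=4p^2(b+ae^{-i\varphi})/d$ and $\dot F=F(2\ell-i\sin\varphi/b)$. Lemma 2 then gives
$$F_2<0,\qquad \dot F_2=F_2\,(\ell+m+c/b)<0,\qquad F\cdot\dot F>0 .$$
The mode can therefore be scaled so that $\hat F=-\mu+i$ and $F\cdot\hat F<0$.

The differential of the energy on the equilibria is $\kappa(1)\delta\theta(1)-\kappa(0)\delta\theta(0)-F_1\delta d$. Symmetry of its second derivatives shows that every tangent vector of $\mathcal S$ obeys
$$\zeta'(1)\,\delta\theta(1)-\zeta'(0)\,\delta\theta(0)+\mu\,\delta d=0 .$$
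The condition $\partial_{\theta_A}S=0$ forces $\zeta'(0)=0$. Integrating the equation for $\zeta$ gives $\zeta'(1)=d$, and so $\mu=-d\,\partial_dS$. If $\mu\le0$ there is nothing to prove, so assume $\mu>0$.

The increment $\hat H=\kappa\zeta'-\hat F\cdot t+(F\times t)\zeta$ is constant. Its integral over the rod is $\mu d$. Evaluating it at the two ends, with $\theta_0=\theta(0)$ and $\kappa_1=\kappa(1)$, gives
$$\sin\theta_0=\mu(\cos\theta_0-d),\qquad d\,\kappa_1=\sin S+\mu(d-\cos S)>0 . \tag{12}$$
Direct differentiation verifies the identity
$$\big[\kappa\,\hat F\times t-2\zeta'F\times t+\kappa\zeta\,F\cdot t\big]'=F\cdot\hat F+2H\,\hat F\cdot t-\hat H\,F\cdot t-2H\zeta\,F\times t .$$
Integrate it over the rod, where the last term contributes nothing. Use $\kappa(0)=\kappa_1-F_2d$, eqn (12), and the value of $H$ at $s=1$. With $\Lambda=\mu R-2d\sin S$, the result is
$$F_1\Lambda=F_2\big[R+2\mu d\sin S+d(\cos\theta_0-d+\mu\sin\theta_0)\big]-(1+\mu^2)\kappa_1(\cos\theta_0-\cos S).$$
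Multiplying by $\mu$ and using eqn (12) again,
$$\Lambda\;F\cdot\hat F=(1+\mu^2)\big[-F_2d\,(2\sin S+\sin\theta_0)+\mu\kappa_1(\cos\theta_0-\cos S)\big].$$
Since $|\theta_0|<S<5\pi/6$, both terms in the bracket are positive. Hence $\Lambda<0$, which is eqn (11). ∎

*Proof of Theorem 1.* Let $S_{\max}(d)\ge\psi(d)$ be the maximum of $S$ over $0\le\theta_A\le\psi(d)$, and set
$$e(d)=d-D\big(\min\{S_{\max}(d),5\pi/6\}\big)\ge0 .$$
This function is continuous and tends to zero as $d\to1$.

Suppose that $S_{\max}(d)<5\pi/6$ is attained at some $\theta_A<\psi(d)$. Then $d\ge D(S)>\cos S$, so $R(D(S),S)\le R(d,S)$. Lemma 3 and eqn (6) give
$$\partial_d\,[d-D(S)]=1+\frac{R(D(S),S)}{2\sin S}\,\partial_dS>0 .$$
Thus $e$ takes larger values immediately to the right of such a $d$.

If $e$ were positive somewhere, it would take a value $e_0$ with $0<e_0<-D(5\pi/6)$. At the largest $d$ with $e(d)=e_0$ the preceding situation occurs. Since $e$ then exceeds $e_0$ and later tends to zero, it equals $e_0$ again, a contradiction. Hence $e\equiv0$. The same observation excludes $S=\psi(d)$ for $\theta_A<\psi(d)$, and eqn (10) is proved.

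It follows that $|\theta_S-\theta_A|<\pi$ on $\mathcal B\cup\mathcal S$, so $\omega=\theta_S-\theta_A$ there without any multiple of $2\pi$. This gives the statements about $\mathcal D$. For $\Theta\equiv0$ one has $\theta_S=0$ and $\theta_A=-\omega$, and the Proposition applies. ∎

## 4 Machines with a prescribed catastrophe locus

A machine is called *guided* if the controls are the coordinates of $Z$ in an open subset $\mathcal U$ of the unit disc, and the rotation is a continuous function $\Theta(Z)$, as a cam would impose. It is *centred* if $\Theta=0$ on the $X$-axis. Every mirror-symmetric machine, $\Theta(\bar Z)=-\Theta(Z)$, is centred. An example is ECM-I with its pivot on the axis and no offset angle, for which $\mathcal U$ is the disc slit along the axis behind the pivot.

**Theorem 2 (inverse design).** *A non-empty open set $\Omega\subset\mathcal U$ is the bistable region of a centred guided machine on $\mathcal U$ if and only if*
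$$\mathcal U\cap(O,T)\subset\Omega\subset\mathcal D, \tag{13}$$
*where $(O,T)$ is the open segment. In that case the following hold.*

1. *The machine can be chosen with catastrophe locus exactly $(\partial\Omega\cap\mathcal U)\setminus\{O\}$. Its bifurcation points are the points of the locus on $\Gamma$, all of type $\mathsf B_1$.*
2. *If also $\Omega\subset\mathcal D_2$ and $\mathcal U$ avoids the half-axis $\{Y=0,\,X\le0\}$, a second machine has the same locus. Its bifurcation points are the points of the locus on $\Gamma_2$, all of type $\mathsf B_2$.*

*Both machines are mirror-symmetric when $\mathcal U$ and $\Omega$ are symmetric. They are effective when $\Omega$ is connected and the locus has points of $\mathcal D$ on both sides of the axis.*

*Proof.* On $(O,T)$ a centred machine has $\theta_A=\theta_S=0$, which belongs to $\mathcal B$. Together with Theorem 1, this proves that eqn (13) is necessary.

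Conversely, assume eqn (13). For $Z\in\mathcal D$, let $u(Z)>0$ be the unique root of
$$u=g(d,|\omega|+u),$$
and put $u=0$ elsewhere. By the Proposition, $u$ is continuous. With $\delta_i=\operatorname{dist}(Z,\mathbb C\setminus\Omega)$ and $\delta_e=\operatorname{dist}(Z,\Omega)$, define
$$\Theta(Z)=-2Y\left[\frac{u(Z)}{|Y|+\delta_i}+\delta_e\right], \tag{14}$$
with $\Theta=0$ on the axis. This function is continuous. Indeed, a point of $\mathcal U$ on the axis either lies in $\Omega$, where $\delta_i>0$, or has $X\le0$, where $u$ vanishes.

Since $\theta_S$ and $\omega$ have opposite signs, $|\theta_S-\omega|=|\theta_S|+|\omega|$. By Theorem 1 and the monotonicity of $g$, the data belong to $\mathcal B$ exactly when $|\theta_S|<u$. They belong to $\mathcal S$ exactly when $|\theta_S|=u$ and $Z\in\overline{\mathcal D}\setminus\{O\}$. Off the axis, eqn (14) gives $|\theta_S|<u$ in $\Omega$, $|\theta_S|=u$ on $\partial\Omega$, and $|\theta_S|>u$ elsewhere. On the locus $\theta_A\ne0$, and $\theta_S=0$ precisely on $\Gamma$. This proves part 1.

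For part 2, let $v(Z)>0$ be the unique root of $|\omega|+v=g(d,v)$ for $Z\in\mathcal D_2$, and put $v=0$ elsewhere. Define
$$\Theta(Z)=2\omega+2Y\left[\frac{v(Z)}{|Y|+\delta_i}+\delta_e\right]. \tag{15}$$
Now $|\theta_S|=|\omega|+|\theta_S-\omega|$, and bistability is equivalent to $|\theta_S-\omega|<v$. The preceding argument applies. On the locus $\theta_S\neq0$, and $\theta_A=0$ precisely on $\Gamma_2$.

In both machines $\theta_S$ has opposite signs on the two sides of the axis, which gives effectiveness. The symmetry statement is evident from eqns (14) and (15). ∎

In the following statement a locus is completed by its two end points on the axis. These are $T$ and either $O$ or a pivot, and they are not counted as bifurcation points.

**Corollary (exactly convex loci).** *Effective machines exist with each of the following catastrophe loci:*

1. *the circle with diameter $OT$;*
2. *a congruent copy of any closed convex curve of diameter at most $1/2$;*
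3. *for any $n\ge0$, a convex curve with exactly $n$ bifurcation points, all subcritical.*

*Proof.* (1) The circle is $d=\cos\omega$. The disc it bounds lies in $\mathcal D$, because $D(\psi)>\cos\psi$. Apply Theorem 2 with $\mathcal U$ the whole unit disc.

(2) Choose a point $C$ inside the curve, and a point of the curve farthest from $C$, at distance $r\le1/2$. Place the latter at $T$ and $C$ at $1-r$. The interior $\Omega$ of the curve then lies in the disc of part 1, and meets the axis in a segment $(X_R,1)$. Take for $\mathcal U$ the unit disc slit along $\{Y=0,\,X\le X_R\}$, so that eqn (13) holds.

(3) At $k=0$ the root $p_*$ of $f=\tan p-p$ is simple, so $p_*$ is analytic in $k^2$ nearby. On $\Gamma_2$,
$$\sin\frac{|\omega|}2=k\,|\operatorname{sn}p_*|,\qquad d=1-\frac{2k^2}{p_*}\int_0^{p_*}\operatorname{sn}^2x\,\mathrm dx .$$
Thus $d$ is an even analytic function of $\omega$ with negative second derivative at zero, and $\Gamma_2$ has positive curvature at $T$. For $X_0$ close to 1, the cap $\mathcal D_2\cap\{X>X_0\}$ is therefore convex, with a strictly convex arc.

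Let $\Omega$ be the interior of the convex hull of $T$, of $n$ other points of that arc, and of a small disc centred on the axis inside the cap. Apart from $T$, its boundary meets $\Gamma_2$ only at the $n$ chosen points. Slit the unit disc as in part 2 and use eqn (15). ∎

The subcritical points are those associated in [3] with a high energy release, and convex loci were sought there to make them accessible. Part 3 provides any number of them on one exactly convex locus.

## 5 Effectiveness of the families ECM-I and ECM-II

The machines of [3] have controls $p_1,p_2$ and rotation $\Theta=p_2+\upsilon$. The position of the moving end is
$$\text{ECM-I:}\quad Z=Z_R+p_1e^{ip_2}\quad(p_1>0),\qquad\qquad \text{ECM-II:}\quad Z=Z_D+p_1e^{i\alpha}+\rho e^{ip_2}.$$
Here $\upsilon$, $Z_R=\kappa_R+i\lambda_R$, $Z_D$, $\alpha$ and $\rho$ are design parameters. The subtypes ECM-IIa and ECM-IIb are defined by $\cos(p_2-\alpha)\ge0$ and $\cos(p_2-\alpha)\le0$.

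**Theorem 3 (effectiveness).** *ECM-I is effective if and only if the ray $\{Z_R+p_1e^{-i\upsilon}:p_1>0\}$ meets $\mathcal D$. ECM-IIa (respectively ECM-IIb) is effective if and only if the line $\{Z_D+\rho e^{-i\upsilon}+p_1e^{i\alpha}:p_1\in\mathbb R\}$ meets $\mathcal D$ and $\cos(\alpha+\upsilon)$ is positive (respectively negative). In particular, the two subtypes are never both effective.*

*Proof.* In an effective machine, $\theta_S=(p_2+\upsilon)/2$ takes both signs on one connected component of the bistable region. So $p_2=-\upsilon$ is interior to the admissible range of $p_2$, and is attained at a bistable position, which lies in $\mathcal D$. These are the stated conditions.

Conversely, under these conditions there is a control with $\theta_S=0$ and $Z\in\mathcal D$, which is bistable. Since $\mathcal B$ is open, $p_2$ can be changed slightly in either direction without leaving it. Then increase $p_1$ at fixed $p_2$. The angle $\theta_S\neq0$ stays constant, while $g\to0$ as $d$ approaches 0 or 1. The path therefore reaches $\mathcal S^{(+)}$ or $\mathcal S^{(-)}$, according to the sign chosen. ∎

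The criterion explains the thresholds observed in [3]. By eqn (6), the highest point of $\Gamma$ satisfies $4D\cos\psi=1+D^2$, and tabulated values of $K$ and $E$ place it at $Y\approx0.64$. This agrees with the finding that ECM-I, with $\kappa_R=0.5$ and $\upsilon\in\{0,\pi\}$, is effective at $\lambda_R=0.6$ but not at $\lambda_R=0.7$.

For $Z_R=T$, the region $\mathcal D$ lies between the disc with diameter $OT$ and the unit disc. The ray therefore meets $\mathcal D$ exactly when $\cos\upsilon<0$. This reproduces all eight cases reported in [3] for $\kappa_R=1$.

## 6 Conclusions

All elastica catastrophe machines have been shown to share one boundary. Whatever the rotation of the moving clamp, type 1 bistability is confined to the region enclosed by $\Gamma$, and a clamp that only translates attains the whole region. For centred guided machines the inverse problem has been solved completely: apart from containing the axis segment, the bistable region is an arbitrary open subset of $\mathcal D$.

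The nearly convex loci with at most five bifurcation points found in [3] are thereby extended to exactly convex loci, of prescribed shape or with any number of subcritical points. The effectiveness of the two original families is decided by a geometric test, which proves their exclusion principle. For machines that are not centred, Theorem 1 remains a necessary condition, but a full characterization of their loci is not given here.

## References

[1] E.C. Zeeman, A catastrophe machine, in *Towards a Theoretical Biology* 4, Edinburgh University Press, 1972, 276–282.

[2] T. Poston, I. Stewart, *Catastrophe Theory and its Applications*, Pitman, 1978.

[3] A. Cazzolli, D. Misseroni, F. Dal Corso, Elastica catastrophe machine: theory, design and experiments, *J. Mech. Phys. Solids* 136 (2020) 103735.

[4] A. Cazzolli, F. Dal Corso, Snapping of elastic strips with controlled ends, *Int. J. Solids Struct.* 162 (2019) 285–303.

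[5] Yu.L. Sachkov, Maxwell strata in the Euler elastic problem, *J. Dyn. Control Syst.* 14 (2008) 169–234.

[6] Yu.L. Sachkov, Conjugate points in the Euler elastic problem, *J. Dyn. Control Syst.* 14 (2008) 409–439; arXiv:0705.1003.

[7] Yu.L. Sachkov, E.F. Sachkova, Exponential mapping in Euler's elastic problem, *J. Dyn. Control Syst.* 20 (2014) 443–464.

[8] A.A. Ardentov, Multiple solutions in Euler's elastic problem, *Autom. Remote Control* 79 (2018) 1191–1206.

[9] B. Radisson, E. Kanso, Elastic snap-through instabilities are governed by geometric symmetries, *Phys. Rev. Lett.* 130 (2023) 236102.

[10] C. Hafner, B. Bickel, The design space of plane elastic curves, *ACM Trans. Graph.* 40 (2021) 126.

[11] M. Zmyślony, A. Khan, J.S. Biggins, Snapping and switching of elastic arches with patterned preferred curvature, arXiv:2601.06598.

[12] E. Fehér, Controlling the snap-through behavior of an elastica strip by cuts, arXiv:2601.20793.

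[13] J.M. Martínez, Local minimizers of quadratic functions on Euclidean balls and spheres, *SIAM J. Optim.* 4 (1994) 159–176.
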